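\documentclass[12pt,reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm,mathtools,tikz-cd,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\barc}[1]{\mathrm{Bar}_T(#1)}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}
\setlist[itemize]{label=$\triangleright$,itemsep=3pt}

\title[Sharp filler conditions for the bar construction]{Partial evaluations and sharp filler conditions for the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

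\begin{document}

\begin{abstract}
The sum $1+2+4+8$ can be computed in stages, say through $3+4+8$ and $3+12$, and the bar construction of an algebra records such computations as simplices. Constantin, Fritz, Perrone and Shapiro proved that bar constructions of BC monads on $\Set$ are inner span complete, and hence fill all directed acyclic configurations. We find the exact hypothesis and the exact conclusion of this theorem.

We characterize the monads whose bar constructions are all inner span complete. For finitary monads, the answer is the BC property restricted to surjections. We also show that all bar constructions of a monad are Kan complexes exactly when its partial evaluation relations are symmetric. We then prove that for \emph{every} finitary BC monad which is not cartesian, a single free algebra fills the directed acyclic configurations and no others. The same statement for arbitrary BC monads is true if $V=L$, and false if there is a measurable cardinal.
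\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how far the known compositional properties of the bar construction extend, both in the class of monads and in the class of fillers.

\subsection*{Partial evaluations and fillers}

Fritz and Perrone~\cite{FP} read the vertices of a bar construction as formal expressions and its edges as \emph{partial evaluations}. To fill an inner $2$-horn is then to compose two partial evaluations. Constantin, Fritz, Perrone and Shapiro studied the higher dimensions for \emph{BC monads}, whose functor preserves weak pullbacks and whose multiplication $\mu$ is weakly cartesian. Their main theorem~\cite[Theorem~5.1.1]{CFPS} says that the bar constructions of such a monad are \emph{inner span complete}, so that they fill all \emph{directed acyclic configurations}~\cite[Theorem~5.14]{CFPS2}. For the commutative-monoid monad they also found inner $3$-horns without fillers. Further monads with the BC property have been identified since~\cite{BP}, but we know of no converse to the theorem in the literature.

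\subsection*{The exact hypothesis}

We show that all bar constructions of a monad $T$ on $\Set$ are inner span complete if and only if each $T^k\mu$ is weakly cartesian at surjections. For finitary $T$, this is equivalent to the BC property restricted to surjections. It is also equivalent to filling one configuration of two triangles in the bar construction of one free algebra. Every variety of lattices gives an example which is not BC. The two halves of the restricted property have appeared separately in work of Gumm and Freese~\cite{GF} and of Boja\'nczyk, Klin and Salamanca~\cite{BKS}.

We also determine when all bar constructions are Kan complexes: it is necessary and sufficient that the partial evaluation relation be symmetric on free algebras. A Mal'cev operation was known to be sufficient, because it makes every simplicial algebra a Kan complex~\cite{CKP}, but it is not necessary.

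\subsection*{The exact conclusion}

Bar constructions of cartesian monads are nerves of categories~\cite[Remark~4.1.1]{CFPS}. Our main result is that a finitary BC monad is either cartesian or fills nothing beyond what~\cite{CFPS} provides: the bar construction of $T\N$ fills a configuration if and only if it is directed acyclic. Whether finitarity can be dropped is independent of ZFC, provided that measurable cardinals are consistent.

The closest earlier results concern marginals. Compatible marginals on a complex can always be glued exactly when the complex is acyclic, by Vorob'ev~\cite{Vor} for probability distributions and by Beeri, Fagin, Maier and Yannakakis~\cite{BFMY} for relations. Atserias and Kolaitis~\cite{AK} treat relations weighted in a positive commutative monoid. We borrow from this literature the reduction to cycles and boundaries of simplices, and from~\cite{AB} the idea of an obstruction which is visible on supports. The new steps are to produce such obstructions for an abstract monad, and to realize them in its bar construction.

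\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the lifting and filler conditions that we use.
\item Section~\ref{sec:isc} characterizes inner span completeness for arbitrary monads (Theorem~\ref{general}) and for finitary ones (Theorem~\ref{finitary}).
\item Section~\ref{sec:kan} characterizes the Kan property (Theorem~\ref{kan}).
\item Section~\ref{sec:sharp} determines the fillable configurations for non-cartesian BC monads (Theorem~\ref{sharp}), and gives the counterexample from a measurable cardinal (Theorem~\ref{measurable}).
\end{itemize}

\subsection*{Relevant background}
The reader should know monads and simplicial sets. The facts about ultrafilters needed for infinitary monads are stated where they are used.

\subsection*{Notation and terminology}
We work in ZFC, so every endofunctor of $\Set$ preserves surjections, and injections with nonempty domain. Throughout, $(T,\eta,\mu)$ is a monad on $\Set$ with injective unit. This excludes only the two monads with $|TX|\le1$ for all $X$, whose bar constructions are empty or a point. Structure maps of algebras are denoted by $e$, and $[n]=\{0,\dots,n\}$.

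\section{Preliminaries on monads and configurations}\label{sec:prelim}

\subsection{Weak pullbacks and retracts}

A commutative square of sets is a \emph{weak pullback} if the comparison map from its initial corner to the pullback is surjective. Both weak pullbacks and pullbacks are closed under pasting, retracts and directed colimits.

We say that $f:X\to Z$ \emph{embeds} in $f':X'\to Z'$ if there are injections $i:X\to X'$ and $j:Z\to Z'$ with $f'i=jf$. Embeddings of cospans are defined likewise.

\begin{lemma}\label{retract}
A surjection between nonempty sets is a retract of every map in which it embeds. The same holds for cospans of such surjections.
\end{lemma}

\begin{proof}
Choose a retraction $r$ of $j$. Let $\rho:X'\to X$ invert $i$ on its image, and send any other $x'$ to an $f$-preimage of $rf'(x')$. Then $f\rho=rf'$. For a cospan, use the same $r$ for both legs.
\end{proof}

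\subsection{Lifting conditions for monads}

A natural transformation is \emph{(weakly) cartesian} if its naturality squares are (weak) pullbacks. The monad is \emph{BC} if $T$ preserves weak pullbacks and $\mu$ is weakly cartesian~\cite{CHJ}. It is \emph{cartesian} if $T$ preserves pullbacks and $\eta$ and $\mu$ are cartesian. As in~\cite{BKS}, a transformation is \emph{weakly epi-cartesian} if its naturality squares at surjections are weak pullbacks.

\begin{defn}
The monad $T$ is \emph{epi-BC} if $\mu$ is weakly epi-cartesian and $T$ sends the pullback of any two surjections to a weak pullback.
\end{defn}

\begin{lemma}\label{powers}
If $T$ is epi-BC, then $T^k\mu$ is weakly epi-cartesian for all $k\ge0$.
\end{lemma}

\begin{proof}
Since $T$ keeps comparison maps surjective, it preserves every weak pullback whose cospan consists of surjections. The naturality square of $T^k\mu$ at a surjection has such a cospan, so we can use induction on $k$.
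\end{proof}

\subsection{Filler conditions for the bar construction}

For an algebra $A$, the bar construction $\B=\barc{A}$ has $\B_n=T^{n+1}A$. Its faces are $d_0=T^ne$ and $d_i=T^{n-i}\mu$ for $1\le i\le n$, and its degeneracies are $s_i=T^{n-i+1}\eta$. It is augmented by $d_0=e:\B_0\to\B_{-1}=A$, and all these maps are algebra homomorphisms. An edge $\tau\in T^2A$ is a \emph{partial evaluation} from $\mu(\tau)$ to $Te(\tau)$. The \emph{partial evaluation relation} on $TA$ records whether such an edge exists.

By~\cite[Theorem~4.11]{CFPS2}, a simplicial set $\X$ is \emph{inner span complete} exactly when the following squares are weak pullbacks.
\begin{equation}\label{span}
\begin{tikzcd}
\X_n \arrow[r,"d_i"] \arrow[d,"d_j"'] & \X_{n-1} \arrow[d,"d_{j-1}"] \\
\X_{n-1} \arrow[r,"d_i"] & \X_{n-2}
\end{tikzcd}
\qquad (0\le i<j-1\le n-1)
\end{equation}

A \emph{configuration} is a subcomplex $S\subseteq\Delta^n$ containing all vertices, and we view its faces as nonempty subsets of $[n]$. We write $x|_J$ for the face of a simplex $x$ spanned by $J$. A map $S\to\X$ is then a family $(x_J)_{J\in S}$ with $x_J|_{J'}=x_{J'}$ for $J'\subseteq J$. We say that $\X$ \emph{fills} $S$ if every such map extends to $\Delta^n$.

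The configuration $S$ is \emph{directed acyclic} if $n=0$, or if there is a vertex $v$ such that:
\begin{itemize}
\item $v$ lies in only one maximal face, and this face contains $\{v-1,v+1\}\cap[n]$;
\item deleting $v$ leaves a directed acyclic configuration.
\end{itemize}
Inner span complete simplicial sets fill all of these~\cite[Theorem~5.14]{CFPS2}. We need the familiar description of the obstructions. Here the \emph{spine} consists of the edges $\{j,j+1\}$, and $S|_V$ is the subcomplex induced on $V$.

\begin{lemma}\label{obstruction}
If $S$ contains the spine and is not directed acyclic, then some $S|_V$ is a cycle of length at least $4$ or the boundary of a simplex of dimension at least $2$.
\end{lemma}

\begin{proof}
Otherwise the $1$-skeleton is chordal and each of its cliques is a face. Every chordal graph has a vertex $v$ whose neighbours form a clique~\cite{Dirac}. Together with $v$, they form the only maximal face containing $v$, and they include $\{v-1,v+1\}\cap[n]$. After deleting $v$, the configuration thus still contains its spine and has no $V$ as in the statement. By induction, $S$ is directed acyclic.
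\end{proof}

\section{The monads with inner span complete bar constructions}\label{sec:isc}

Bar constructions test $\mu$ only at special surjections. We first show that, except for a simple class of monads, these detect all surjections.

\subsection{Surjections as retracts of structure maps}

Call $t\in TX$ \emph{unary} if $t=Tc_x(t)$ for some $x\in X$, where $c_x:X\to X$ is constant with value $x$. Every map $Tf$ preserves unary elements. Call $T$ \emph{unary} if all elements of $TX$ are unary for all nonempty $X$.

Suppose that $K\ne\emptyset$ and that $w\in TK$ is not unary. We will use the maps
\begin{equation}\label{copies}
\iota:W\longrightarrow T(W\times K),\qquad \iota(v)=T\big(k\mapsto(v,k)\big)(w),
\end{equation}
which are natural in $W$. No $\iota(v)$ is unary, since it projects to $w$. Moreover $\iota$ is injective. Indeed, take a map $W\times K\to K$ which is the projection on $\{v\}\times K$ and constant elsewhere. It sends $\iota(v)$ to $w$, and every other $\iota(v')$ to a unary element.

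\begin{lemma}\label{structure}
If $T$ is unary, then it is epi-BC. Otherwise, every surjection between nonempty sets is a retract of the structure map of some algebra.
\end{lemma}

\begin{proof}
Let $T$ be unary, and restrict it to nonempty sets. It is the coproduct of its fibres $T_u$ over the elements $u\in T1$, and each $T_u$ is a quotient of the identity functor. Two distinct points can be mapped to any two points, so $T_u$ is either $\Id$ or the constant functor $1$. Hence $T$ preserves pullbacks of surjections. The functor $T^2$ is a coproduct of the same kind, and on each of its summands $\mu$ is one of $\Id\to\Id$, $\Id\to1$ and $1\to1$. All three are weakly epi-cartesian. The conditions at $\emptyset\to\emptyset$ are trivial.

Now let $T$ be non-unary. By a \emph{collision} we mean an algebra $A$, an element $t\in TZ$ and maps $g_0,g_1:Z\to A$ such that
\[
Tg_0(t)\ne Tg_1(t),\qquad e(Tg_0(t))=e(Tg_1(t)).
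\]
Suppose that a collision is given, and let $f:X\to Y$ be a surjection of nonempty sets. Put $C=A^X\times(TA)^Y$. For $x\in X$, let $h_x:Z\to C$ have component $g_1$ at $x$, component $g_0$ at the other points of $X$, component $\eta g_1$ at $f(x)$, and component $\eta g_0$ at the other points of $Y$. Projecting to the factors $A$ shows that $x\mapsto Th_x(t)$ is injective. The $A^X$-part of $e(Th_x(t))$ is independent of $x$. Its $(TA)^Y$-part is $Tg_1(t)$ at $f(x)$ and $Tg_0(t)$ elsewhere. So $f$ embeds in $e:TC\to C$, and Lemma~\ref{retract} applies.

It remains to derive a contradiction from the absence of collisions. In that case we claim:
\begin{itemize}
\item[$(*)$] If $g_0,g_1:Z\to A$ have nonempty equalizer $E$, and $t\in TZ$ satisfies $e(Tg_0(t))=e(Tg_1(t))$, then $t$ is in the image of $TE$.
\end{itemize}
Indeed, the maps $(g_0,\eta),(g_1,\eta):Z\to A\times TZ$ give $t$ the same value, so $T(g_0,\eta)(t)=T(g_1,\eta)(t)$. Let $\rho:A\times TZ\to Z$ invert $(g_0,\eta)$ on its image and send all other points into $E$. Then $t=T(\rho\circ(g_1,\eta))(t)$, and $\rho\circ(g_1,\eta)$ takes values in $E$.

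Take a non-unary $w\in TK$ with $K\ne\emptyset$, and put $X=\{0,1\}\times K$. Let $R$ be the equivalence relation on $TX$ which identifies all non-unary elements and nothing else, with projections $\pi_0,\pi_1$. We show that $R$ is a subalgebra of $TX\times TX$. For $t\in TR$, put $a_i=\mu(T\pi_i(t))$. If neither is unary, then $(a_0,a_1)\in R$. Otherwise, say $a_0=Tc_x(a_0)$. Then $(*)$ applies to $\pi_0$ and $Tc_x\circ\pi_0$, whose equalizer contains $(\eta x,\eta x)$ and lies in the diagonal. Hence $a_0=a_1$.

We obtain a quotient algebra $q:TX\to TX/R$ for which $q\eta$ is injective. The elements $\iota(0)\ne\iota(1)$ of~\eqref{copies} are identified by $q$, but not by $T(q\eta)$. Thus $w$ and the maps $g_i(k)=q\eta(i,k)$ form a collision after all.
\end{proof}

\subsection{The exact condition for inner span completeness}

\begin{thm}\label{general}
Let $T$ be any monad on $\Set$.
\begin{enumerate}
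\item All bar constructions of $T$ fill the inner $2$-horn if and only if $\mu$ is weakly epi-cartesian.
\item All bar constructions of $T$ are inner span complete if and only if $T^k\mu$ is weakly epi-cartesian for every $k\ge0$. This holds in particular if $T$ is epi-BC.
\end{enumerate}
\end{thm}

\begin{proof}
In $\barc{A}$, the square~\eqref{span} is the naturality square of $T^{n-j}\mu$ at the surjection $d_i:T^{j-1}A\to T^{j-2}A$. This gives sufficiency. For $(n,i,j)=(k+2,0,2)$, it is the naturality square of $T^k\mu$ at $e$. If this is a weak pullback for all $A$, then $T^k\mu$ is weakly epi-cartesian by Lemmas~\ref{structure} and~\ref{powers}. The inner $2$-horn is the case $k=0$.
\end{proof}

For finitary monads, the infinitely many conditions collapse to one.

\begin{thm}\label{finitary}
For a finitary monad $T$, the following are equivalent.
\begin{enumerate}
\item All bar constructions of $T$ are inner span complete.
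\item $\barc{T\N}$ fills the union of the triangles $\{0,1,3\}$ and $\{1,2,3\}$ in $\Delta^3$.
\item $T$ is epi-BC.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (b) is the case $(n,i,j)=(3,0,2)$ of~\eqref{span}, so only (b)$\Rightarrow$(c) is left to prove. By Lemma~\ref{structure} and finitarity, we may assume that there is a non-unary $w\in TK$ with $K\subseteq\N$ finite and nonempty.

For any non-unary $t\in TX$ with $X\neq\emptyset$, the $\mu$-preimages $\eta(t)$ and $T\eta(t)$ of $t$ are distinct. Indeed, if $\rho:TX\to X$ is a retraction of $\eta$, then $T\rho$ sends them to $\eta(\rho t)$ and $t$.

\emph{The multiplication.} Put $A=T\N$. Condition (b) says that the naturality square of $T\mu$ at $e$ is a weak pullback. So is that of $\mu$, because a square of homomorphisms is a retract of its image under $T$, by means of the units and structure maps. The set $A$ is infinite, and the surjection $e$ has a fibre with at least two points. Therefore every surjection of finite sets which identifies just one pair of points embeds in $e$. By Lemma~\ref{retract} and pasting, the naturality squares of $\mu$ and $T\mu$ at all surjections of finite sets are weak pullbacks. Every surjection is a directed union of these, and the powers of $T$ are finitary. Hence $\mu$ and $T\mu$ are weakly epi-cartesian.

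\emph{The functor.} For a surjection $h:X'\to Z'$, it follows that $T$ sends the pullback $P$ of
\[
TX'\xrightarrow{\ Th\ }TZ'\xleftarrow{\ \mu\ }T^2Z'
\]
to a weak pullback, since the surjective comparison map for $T\mu$ factors through $TP$. Now let $f:X\to Z$ and $g:Y\to Z$ be surjections of nonempty sets, where the fibres of $g$ have at most two points. Take $h=f\times K$. Embed $X$ and $Z$ by~\eqref{copies}, and send the points of $g^{-1}(z)$ injectively to $\eta(\iota z)$ and $T\eta(\iota z)$. This embeds the cospan $(f,g)$ in $(Th,\mu)$. By Lemma~\ref{retract}, $T$ sends the pullback of $f$ and $g$ to a weak pullback. Every surjection of finite sets is a composite of maps such as $g$, so pasting and directed unions finish the proof.
\end{proof}

\begin{ex}
Let $T$ be the monad of a nontrivial variety of lattices. Gumm and Freese~\cite{GF} show that $T$ weakly preserves pullbacks of surjections, although not all pullbacks. For a surjection $f:X\to Y$ of finite sets, they construct homomorphic sections $\ell,u$ of $Tf$ with $\ell(Tf(z))\le z\le u(Tf(z))$ for all $z\in TX$. If $\tau\in T^2Y$ satisfies $\mu(\tau)=Tf(z)$, then
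\[
\sigma=T\ell(\tau)\vee\big(\eta(z)\wedge Tu(\tau)\big)
\]
satisfies $\mu(\sigma)=z$, and $T^2f(\sigma)=\tau$ by absorption. So $T$ is epi-BC but not BC, and its bar constructions are inner span complete.

For implication algebras, the functor does not weakly preserve pullbacks of surjections~\cite{GF}. By Theorem~\ref{finitary}, $\barc{T\N}$ is then not inner span complete.
\end{ex}

The next two examples show that neither the dimension in Theorem~\ref{finitary}(b) nor the finitarity hypothesis can be improved.

\begin{ex}\label{nilpotent}
Consider a constant $0$ and binary operations $s,t$ with $s(x,x)=t(x,x)$, where every term in which $s$ or $t$ has a non-variable argument equals $0$. Then $TX=X+FX+\{0\}$, where $FX$ consists of two copies of $X^2$ glued along the diagonal. The only $\mu$-preimages of $z\ne0$ are $\eta(z)$ and $T\eta(z)$, which are natural in $z$, and always $(Tf)^{-1}(0)=\{0\}$. Hence $\mu$ is weakly epi-cartesian, and all inner $2$-horns have fillers. But $s(x,y)$ and $t(x,y)$ agree in $T1$ and have no common lift to $T(\{x,y\}^2)$. So $T$ is not epi-BC.
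\end{ex}

\begin{ex}
Let $F$ instead consist of two copies of the ultrafilter functor glued along the principal ultrafilters. It preserves finite coproducts and the terminal object. Make $T=\Id+F+1$ a monad as in Example~\ref{nilpotent}, multiplying the summands as in the monoid $\{1,F,0\}$ with $F^2=0$. Each $T^k$ is a finite coproduct of functors $F^i$ and $1$, and $T^k\mu$ is on each summand an identity or the map to $1$. By Theorem~\ref{general}, all bar constructions are inner span complete. Yet the two copies of a nonprincipal ultrafilter on $\N$ agree in $T1$ and have no common lift to $T(\N^2)$. So $T$ is not epi-BC.
\end{ex}

\section{Reversible partial evaluations and Kan complexes}\label{sec:kan}

\subsection{Reversing total evaluations}

An algebra is \emph{indiscrete} if any two formal expressions with the same value are joined by a partial evaluation~\cite{CFPS}. For a set $P$ and $\tau\in TP$, a \emph{reversal} of $\tau$ is an element $\Omega\in T^3P$ with
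\[
\mu(\Omega)=\eta(\tau),\qquad T\mu(\Omega)=T\eta(\tau).
\]
In $\barc{TP}$, this is an edge leading back to $T\eta(\tau)$ from its total evaluation. These edges alone produce fillers in all dimensions.

\begin{thm}\label{kan}
For any monad $T$ on $\Set$, the following are equivalent.
\begin{enumerate}
\item The partial evaluation relation of every free algebra is symmetric.
\item Every element of every $TP$ has a reversal.
\item For every algebra $A$, the augmentation from $\barc{A}$ to the constant simplicial set $A$ is a trivial Kan fibration.
\item All bar constructions of $T$ are Kan complexes.
\item All algebras are indiscrete.
\end{enumerate}
\end{thm}

We prove this by correcting the faces of a simplex one at a time, using two lemmas. In both we assume (b), and $\Omega$ denotes a reversal of $\tau$.

\begin{lemma}\label{lastface}
Let $C$ be an algebra, $\tau\in TC$ and $z\in C$. There is $\tau'\in TC$ with $e(\tau')=z$ such that $Th(\tau')=Th(\tau)$ for every homomorphism $h$ with $h(z)=h(e\tau)$.
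\end{lemma}

\begin{proof}
Let $\phi:TC\to C$ send $\tau$ to $z$ and agree with $e$ elsewhere. Then $\phi^\sharp=e\circ T\phi:T^2C\to C$ is a homomorphism. Put $\tau'=T\phi^\sharp(\Omega)$, so that $e(\tau')=\phi^\sharp(\mu\Omega)=\phi(\tau)=z$. For $h$ as stated we have $h\phi=he$, and hence $h\phi^\sharp=he\mu$. Therefore $Th(\tau')=T(he)(T\mu(\Omega))=T(he\eta)(\tau)=Th(\tau)$.
\end{proof}

\begin{lemma}\label{otherface}
Let $P\ne\emptyset$, and consider a map $p:P\to Q$ and families of maps $q_i:P\to P_i$ and $f_i:Q\to Q_i$. Suppose that for each $\pi\in P$ there is a section $\sigma_\pi$ of $p$ with $\sigma_\pi(p\pi)=\pi$, such that every $q_i\sigma_\pi$ factors through $f_i$. If $\tau\in TP$ and $z\in TQ$ satisfy $Tf_i(z)=T(f_ip)(\tau)$ for all $i$, then there is $\tau'\in TP$ with $Tp(\tau')=z$ and $Tq_i(\tau')=Tq_i(\tau)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\phi:TP\to TQ$ send $\tau$ to $z$ and agree with $Tp$ elsewhere, and put $\phi^\sharp=\mu\circ T\phi$. Choose a retraction $\rho:TP\to P$ of $\eta$, and define
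\[
\psi:T^2P\to TP,\quad\psi(v)=T\sigma_{\rho\mu v}(\phi^\sharp v),\qquad\qquad \tau'=\mu(T\psi(\Omega)).
\]
From $Tp\circ\psi=\phi^\sharp$ we get $Tp(\tau')=\phi^\sharp(\mu\Omega)=z$.

The hypothesis on $z$ gives $Tf_i\circ\phi^\sharp=T(f_ip)\circ\mu$. Since each $q_i\sigma_\pi$ factors through $f_i$, it follows that $Tq_i\circ\psi=b_i\circ\mu$, where $b_i(w)=T(q_i\sigma_{\rho w}p)(w)$. Now $b_i\eta=\eta q_i$, and so
\[
Tq_i(\tau')=\mu\big(Tb_i(T\mu(\Omega))\big)=\mu\big(T(b_i\eta)(\tau)\big)=Tq_i(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kan}]
Clearly (c) implies (d) and (e), each of which implies (a). Every expression partially evaluates to its total evaluation, so (a) implies (b).

Assume (b), and let $\B=\barc{A}$ with $A\ne\emptyset$. We show by induction on $n$ that $\B\to A$ lifts against $\partial\Delta^n\subseteq\Delta^n$. For $n=0$ this is surjectivity of $e$. For $n\ge1$, let $x_0,\dots,x_n\in\B_{n-1}$ satisfy $d_ix_j=d_{j-1}x_i$ for $i<j$. On $\B_n=T\B_{n-1}$, the face $d_i$ is $Td_i$ for $i<n$, while $d_n$ is the structure map of $\B_{n-1}$.

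Choose $\tau\in\B_n$ with $d_0\tau=x_0$. Suppose that $1\le k<n$ and that $d_i\tau=x_i$ for all $i<k$. We apply Lemma~\ref{otherface} to $p=d_k:\B_{n-1}\to\B_{n-2}$ and $z=x_k$, with $q_i$ and $f_i$ the faces $d_i$ for $i<k$. The condition on $z$ holds since $d_ix_k=d_{k-1}x_i=d_id_k\tau$.

To find the sections, fix $\pi\in\B_{n-1}$. Write $\B_V$ for the set of simplices with vertices indexed by $V$, where $\B_\emptyset=A$. For $\{k,\dots,n-1\}\subseteq V\subseteq[n-1]$, we construct sections $\sigma_V:\B_{V\setminus k}\to\B_V$ which commute with restriction to smaller such sets and send $\pi|_{V\setminus k}$ to $\pi|_V$. Suppose this is done for all such $V'\subsetneq V$, and let $y\in\B_{V\setminus k}$. Then $y$ and the simplices $\sigma_{V'}(y|_{V'\setminus k})$ agree on overlaps and lie over one element of $A$. As $|V|-1<n$, the induction hypothesis extends them to a simplex $\sigma_V(y)$ over that element. For $y=\pi|_{V\setminus k}$ we can and do choose $\pi|_V$. Then $\sigma_\pi=\sigma_{[n-1]}$ is as required.

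In this way we reach $\tau$ with $d_i\tau=x_i$ for all $i<n$. Since $d_ix_n=d_{n-1}x_i=d_id_n\tau$ for these $i$, Lemma~\ref{lastface} with $C=\B_{n-1}$ and $z=x_n$ corrects the last face without changing the others.
\end{proof}

\subsection{Examples with fillers for all inner horns}

\begin{ex}
The monad $TX=X^I$, for $I\ne\emptyset$, has no Mal'cev operation, since $m(x,y,y)=x$ forces $m$ to be the first projection. A reversal of $\tau\in X^I$ is given by $\Omega(i,j,k)=\tau(k)$ if $i=j$, and $\Omega(i,j,k)=\tau(i)$ otherwise. So all its bar constructions are Kan complexes.
\end{ex}

\begin{ex}\label{honest}
Let $GX$ be the free $\mathbb F_2$-vector space on $X$, and let $TX=X+GX$ be the monad for sets with a retraction onto a vector space. The subsets $\mathsf V_n=G(T^nA)$ of $\B_n$ form a simplicial vector space, so the fibre $\mathsf V_a$ over each $a\in A$ is a Kan complex. Every other simplex is uniquely obtained from an element of $\mathsf V$ or of $A$ by repeatedly applying $\eta$, which cones it off to the vertex $\eta(a)$. Hence $\barc{A}$ is the coproduct of the joins $\mathsf V_a\star\Delta^0$. It is a quasicategory, as joins of quasicategories are~\cite[Proposition~1.2.8.3]{Lurie}.

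For $A=1$ it is not a Kan complex, since no edge leads from the cone point to $\mathsf V$. Nor is it the nerve of a category, since $\dim\mathsf V_2=11>6=2\dim\mathsf V_1$.
\end{ex}

We do not have an intrinsic description of all monads whose bar constructions are quasicategories. For BC monads, however, the behaviour of Example~\ref{honest} cannot occur, as we see next.

\section{The fillable configurations for BC monads}\label{sec:sharp}

\subsection{The dichotomy}

An ultrafilter on an infinite set $Z$ is \emph{uniform} if all its members have cardinality $|Z|$. It is \emph{regular} if it contains a family of sets indexed by $Z$ such that every point lies in only finitely many of them. Uniform ultrafilters on countable sets are regular. By a theorem of Donder~\cite{Donder}, all uniform ultrafilters are regular if $V=L$.

\begin{thm}\label{sharp}
Let $T$ be a BC monad which is not cartesian. Assume one of the following.
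\begin{enumerate}
\item $T$ is finitary, or more generally $T$ fails to preserve some pullback of countable sets.
\item Every uniform ultrafilter on an infinite set is regular.
\end{enumerate}
Then there is a free algebra $A$ such that $\barc{A}$ fills a configuration if and only if it is directed acyclic. In case (a) one can take $A=T\N$.
\end{thm}

This applies for instance to the commutative-monoid monad and to the distribution monad. In a horn of dimension at least $3$, every vertex lies in at least two maximal faces, and we obtain the following.

\begin{cor}
Let $T$ be a finitary BC monad. If $\barc{T\N}$ fills $\Lambda^n_k$ for even one pair $0<k<n$ with $n\ge3$, then $T$ is cartesian, and all its bar constructions are nerves of categories.
\end{cor}

The proof of Theorem~\ref{sharp} occupies the next four subsections, in which $T$ is BC.

\subsection{Formal expressions as quantifiers}

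Since $T$ preserves weak pullbacks, it preserves all injections. We regard $TU$ as a subset of $TX$ for $U\subseteq X$, and say that its elements are \emph{concentrated} on $U$. For $t\in TX$, a property $\Phi$, and $k:X\to TY$, we write
\[
\forall^tx\;\Phi(x)\quad\text{for}\quad t\in T\{x:\Phi(x)\},\qquad\qquad \int_{x\sim t}k(x)\coloneqq\mu(Tk(t)).
\]
Homomorphisms of free algebras commute with these integrals. If the integrand factors through a map $f$, then the integral depends only on $Tf(t)$. We also have the following rules, which express Manes' support morphism to the filter monad~\cite{Manes}.
\begin{enumerate}[label=(Q\arabic*)]
\item $\forall^t$ is monotone and commutes with finite conjunctions.
\item $\forall^{Tf(t)}y\;\Phi(y)$ is equivalent to $\forall^tx\;\Phi(fx)$.
\item $\forall^{\mu(\tau)}x\;\Phi(x)$ is equivalent to $\forall^\tau t\;\forall^tx\;\Phi(x)$.
\item $\forall^{\eta(x)}y\;\Phi(y)$ is equivalent to $\Phi(x)$.
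\end{enumerate}
The first two hold because $T$ preserves preimages, and the third is the naturality square of $\mu$ at an inclusion. For the last, if $\eta(x)\in TU$ with $x\notin U$, then two maps which agree on $U$ and differ at $x$ contradict injectivity of $\eta$.

A set $E$ is \emph{null} for $t$ if $\forall^tx\;(x\notin E)$, and \emph{positive} otherwise. We call $t$ \emph{proper} if $t\notin T\emptyset$. In that case $\forall^tx$ can be dropped in front of a statement not involving $x$. The \emph{marginals} of an element of $T(Y^m)$ are its images under the coordinate projections.

\subsection{Expressions with the same marginals}

A \emph{self-coupling} on $X$ is an element $r\in T(X^2)$ whose two marginals are equal. It is \emph{nontrivial} if the complement of the diagonal is positive.

Call a set $Y$ \emph{approximable} if there is $c\in T(\mathcal P_{\mathrm{fin}}Y)$ for which $\{s:s\supseteq s_0\}$ is positive for every finite $s_0\subseteq Y$. This depends only on $|Y|$. Finite sets are approximable with $c=\eta(Y)$, which is all that finitary monads require.

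\begin{lemma}\label{coupling}
Under the hypotheses of Theorem~\ref{sharp}, there is a nontrivial self-coupling on an approximable set $X$. In case (a), $X$ can be taken countable.
\end{lemma}

\begin{proof}
We first show that $T$ would be cartesian if it preserved pullbacks. Let $f:X\to Y$, and let $\tau,\tau'\in T^2X$ have the same images under $\mu$ and $T^2f$. They are the two projections of some $\omega\in T^2(X\times_YX)$. Both marginals of $\mu(\omega)$ equal $\mu(\tau)$, so by pullback preservation $\mu(\omega)$ is concentrated on the diagonal $D$. By (Q3) we get $\omega\in T^2D$, and so $\tau=\tau'$. Thus $\mu$ is cartesian, and by the pullback lemma so is its section $T\eta$. Hence $T$ sends the injection $X\to Y\times_{TY}TX$ to a bijection. By (Q4) it is itself a bijection, so $\eta$ is cartesian.

Therefore $T$ fails to preserve some pullback $X\times_ZY$. For finitary $T$, the sets can be taken finite by passing to directed unions. We obtain $p\ne p'$ in $T(X\times Y)$ with the same marginals. Gluing them over $Y$ gives an element of $T(X\times X\times Y)$, whose marginal $r\in T(X^2)$ is a self-coupling. If $r$ were concentrated on the diagonal, then (Q2) would give $p=p'$.

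Choose an ultrafilter $\mathcal W$ on $X^2$ containing the complements of the diagonal and of all null sets. All its members are positive. Choose $X_0\subseteq X$ of least cardinality with $X_0^2\in\mathcal W$. Pushing $r$ forward along a retraction $X\to X_0$ keeps the members of $\mathcal W$ inside $X_0^2$ positive, so we may assume $X=X_0$. If $X$ is finite, we are done. Otherwise $\mathcal W$ is uniform by minimality, and hence regular. Let $(E_x)_{x\in X}$ witness this, and let $c$ be the image of $r$ under $z\mapsto\{x:z\in E_x\}$. The preimage of $\{s:s\supseteq s_0\}$ is $\bigcap_{x\in s_0}E_x\in\mathcal W$, which is positive.
\end{proof}

Fix such $X$ and $r$, and let $t\in TX$ be the marginal of $r$. It is proper and not concentrated on a single point, since otherwise $r$ would be concentrated on the diagonal. The next lemma replaces the uniform distributions on bit strings of even and of odd parity, which are not available for a general monad.

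\begin{lemma}\label{marginals}
For every $m\ge2$ there are a set $Y$, elements $p,p'\in T(Y^m)$ and a subset $E\subseteq Y^m$ such that:
\begin{enumerate}
\item $p$ and $p'$ have the same marginal on every proper subset of the coordinates;
\item $E$ is null for $p$ and positive for $p'$;
\item $Y$ is finite if $X$ is finite, and $|Y|=|X|$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=2$, let $Y=X$ and $p'=r$, let $p$ be the image of $t$ under the diagonal map, and let $E$ be the complement of the diagonal.

Suppose that $Y,q,q',E$ work for $m$. Then $q'$ is proper, and so is $q$, which has the same image in $T1$. For $x\in X$ and a finite set $s=\{i_1,\dots,i_k\}\subseteq X$ with a fixed enumeration, put
\[
q^s_x=\int_{y^{i_1}}\cdots\int_{y^{i_k}}\eta(y^{i_1},\dots,y^{i_k})\;\in\;T\big((Y^m)^s\big),
\]
where $y^i\sim q'$ if $i=x$, and $y^i\sim q$ otherwise. Let $\tilde Y=X+\coprod_sY^s$, which satisfies (c), and regard $(Y^m)^s=(Y^s)^m$ as a subset of $\tilde Y^m$. With $c$ witnessing that $X$ is approximable, put $q_x=\int_{s\sim c}q^s_x\in T(\tilde Y^m)$. By (a) for $q$ and $q'$, the marginals of $q_x$ on proper subsets of the coordinates do not depend on $x$. Define elements of $T(\tilde Y^{m+1})$ by
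\[
p=\int_{(x,x')\sim r}\int_{y\sim q_x}\eta(x,y),\qquad p'=\int_{(x,x')\sim r}\int_{y\sim q_{x'}}\eta(x,y).
\]
Omitting the first coordinate gives $\int_{x\sim t}q_x$ in both cases. After omitting any other coordinate, the inner integrals agree. This proves (a).

Let $\tilde E$ consist of all $(x,(y^i)_{i\in s})$ such that $y^i\in E$ for some $i\in s\setminus\{x\}$. It is null for $p$, since the factors of $q^s_x$ with $i\ne x$ are all $q$. If $x'\in s$, then the condition $y^{x'}\in E$ is positive for $q^s_{x'}$, because that factor is $q'$ and the others are proper. The condition $x'\in s$ is positive for $c$, and $x\ne x'$ is positive for $r$. By (Q2) and (Q3), $\tilde E$ is positive for $p'$.
\end{proof}

\subsection{Paths in a simplex}

Let $A$ be an algebra, and write $\ev:T^jA\to A$ for total evaluation. For a $k$-simplex $x\in T^{k+1}A$ and a property $\Phi(a_0,\dots,a_k)$ of tuples in $A$, define
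\[
x\models\Phi\quad\text{to mean}\quad\forall^xx_k\;\forall^{x_k}x_{k-1}\cdots\forall^{x_1}x_0\;\;\Phi(\ev\,x_0,\dots,\ev\,x_k),
\]
where $x_j$ ranges over $T^jA$. When $x$ is pictured as a tree, this says that $\Phi$ holds along the paths from the root to the leaves. By (Q1), the properties satisfied by $x$ are closed under consequences and finite conjunctions.

Nullary operations can make a path stop early. Let $A_0$ be the image of $T\emptyset\to A$, and call $x$ \emph{constant-free} if $A_0$ is null for each of its vertices.

\begin{lemma}\label{paths}
Let $x$ be constant-free, and let $\Phi$ involve only the coordinates in a nonempty set $J\subseteq[k]$. Then $x\models\Phi$ if and only if $x|_J\models\Phi$.
\end{lemma}

\begin{proof}
It suffices to treat $x|_J=d_ix$. Face maps preserve $\ev$. For $i\ge1$, rules (Q2) and (Q3) therefore turn $d_ix\models\Phi$ into $x\models\Phi$, with no hypothesis on $x$.

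For $i=0$, rule (Q2) turns $d_0x\models\Phi$ into $x\models\Phi$ with the innermost quantifier $\forall^{x_1}x_0$ removed. Removing it makes no difference when $x_1$ is proper, and in particular when $\ev\,x_1\notin A_0$. So by (Q1), it is enough to know that $d_0x\models(a_1\notin A_0)$. By the case $i\ge1$, this says that $A_0$ is null for the initial vertex of $d_0x$, which we have assumed.
\end{proof}

\subsection{Non-fillable configurations}

Let $I$ be a set of cardinality $\max(|X|,\aleph_0)$. Let $A$ be the free algebra on the set of words consisting of one letter from $I$ followed by finitely many letters from $X$. For countable $X$ we have $A\cong T\N$. For each such word $u$, define $\theta_h(u)\in T^hA$ and $b_h(u)\in A$ by
\[
\theta_0(u)=\eta(u),\qquad\theta_{h+1}(u)=T\big(x\mapsto\theta_h(ux)\big)(t),\qquad b_h(u)=\ev\,\theta_h(u).
\]
Thus $b_h(u)=\int_{x_1\sim t}\cdots\int_{x_h\sim t}\eta(ux_1\cdots x_h)$. It is proper, so it is not in $A_0$, and it is concentrated on $uX^h$. Since $t$ is not concentrated on a point, $u$ is the longest word $v$ such that $b_h(u)$ is concentrated on the words beginning with $v$. Consequently $b_h(u)$ determines $u$ and $h$.

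For $s\in I$, the $j$th vertex of the $N$-simplex $\theta_{N+1}(s)$ is
\[
\int_{x_N\sim t}\cdots\int_{x_j\sim t}\eta\big(b_j(sx_N\cdots x_j)\big).
\]
It is proper and concentrated on $L_{j,s}=\{b_j(u):u\text{ begins with }s\}$. In particular $\theta_{N+1}(s)$ is constant-free.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Directed acyclic configurations are filled by~\cite{CFPS,CFPS2}. Let $S\subseteq\Delta^n$ be any other configuration. We construct a map $S\to\barc{A}$ which does not extend.

\emph{First case: some edge $\{j,j+1\}$ is missing.} The transposition of $j$ and $j+1$ is monotone on every face of $S$, so it defines a map $S\to\Delta^n$. Compose it with $\theta_{n+1}(s)$ for some $s\in I$. An extension would contain an edge $\tau$ from vertex $j+1$ of $\theta_{n+1}(s)$ to vertex $j$. Then $\tau$ is proper, so by (Q1)--(Q3) there is $w\in TL_{j+1,s}$ with $\mu(w)=b_j(v)$ for some $v$. Since $b_j(v)$ is proper and concentrated on $vX^j$, rule (Q3) gives some $b_{j+1}(u)$ which is concentrated on $vX^j$. Comparing lengths shows that $v$ is longer than $u$, a contradiction.

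\emph{Second case: $S$ contains the spine.} Take $V$ as in Lemma~\ref{obstruction}. If $S|_V$ is a cycle, let $W$ be the path obtained by deleting one vertex. If it is the boundary of a simplex, let $W$ be one edge. In both cases let $v,v'$ be the endpoints of $W$, and list the vertices of $V\setminus W$ as $v_2,\dots,v_m$. Then $m\ge2$, and
\[
F=\{v,v_2,\dots,v_m\},\qquad F'=\{v',v_2,\dots,v_m\}
\]
are distinct maximal faces of $S|_V$. Define $\gamma:V\to\{1,\dots,m\}$ by $\gamma=1$ on $W$ and $\gamma(v_i)=i$. Take $Y,p,p',E$ from Lemma~\ref{marginals}. By part (c) of that lemma, $Y$ is approximable, say by $c$, and we can regard its finite subsets as elements of $I$.

We first encode tuples by simplices. Let $\bot$ be a new symbol. For each finite $s\subseteq Y$, choose a bijection
\[
\nu_s:[n]\times(s\cup\{\bot\})\longrightarrow[N_s]
\]
with $\nu_s(j,l)<\nu_s(j',l')$ whenever $j<j'$. The sets $L_{h,s}$ are pairwise disjoint, so there is a map $\lambda:A\to Y\cup\{\bot\}$ with value $l$ on each $L_{\nu_s(j,l),s}$. For $y\in Y^m$, put
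\[
\ell_j(s,y)=\begin{cases}y_{\gamma(j)}&\text{if $j\in V$ and $y_{\gamma(j)}\in s$,}\\ \bot&\text{otherwise.}\end{cases}
\]
Let $\Sigma^s_y$ be the $n$-dimensional face of $\theta_{N_s+1}(s)$ with vertices $\nu_s(j,\ell_j(s,y))$ for $j\in[n]$. For fixed $s$, its face $\Sigma^s_y|_J$ depends only on the $y_i$ with $i\in\gamma(J\cap V)$.

For $J\in S$, let $p_J=p'$ if $J\cap V=F'$, and $p_J=p$ otherwise. Define
\[
x_J=\int_{y\sim p_J}\int_{s\sim c}\Sigma^s_y|_J.
\]
These simplices form a map $S\to\barc{A}$. Indeed, face maps commute with integrals, so $x_J|_{J'}=x_{J'}$ whenever $J'\subseteq J$ and $p_{J'}=p_J$. If $p_{J'}\ne p_J$, then maximality of $F'$ gives $J'\cap V\subsetneq F'$. In that case $\Sigma^s_y|_{J'}$ depends on a proper subset of the coordinates, and $p$ and $p'$ give the same integral.

By Lemma~\ref{paths}, $\Sigma^s_y|_J\models(\lambda a_j=\ell_j(s,y))$ for all $j\in J$. This simplex does not satisfy the false property, since its vertices are proper. With (Q1)--(Q3) we get, for every property $\Psi$,
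\begin{equation}\label{labels}
x_J\models\Psi\big((\lambda a_j)_{j\in J}\big)\quad\Longleftrightarrow\quad\forall^{p_J}y\;\forall^cs\;\;\Psi\big((\ell_j(s,y))_{j\in J}\big).
\end{equation}

Suppose that an $n$-simplex $\Theta$ extends all the $x_J$. It is constant-free because its vertices $x_{\{j\}}$ are, so Lemma~\ref{paths} applies to it. Using~\eqref{labels} on the edges of $W$ gives $\Theta\models(\lambda a_v=\lambda a_{v'})$. On $F$, the tuple of labels is either $y$ or contains $\bot$. Since $E$ is null for $p$, we get
\[
\Theta\models\big((\lambda a_v,\lambda a_{v_2},\dots,\lambda a_{v_m})\notin E\big).
\]
The same therefore holds with $v'$ in place of $v$. Restricting to $F'$ and using~\eqref{labels} again yields
\[
\forall^{p'}y\;\forall^cs\;\;\big(y\notin E\ \text{ or }\ \{y_1,\dots,y_m\}\not\subseteq s\big).
\]
By the choice of $c$, the inner statement $\forall^cs\,(\cdots)$ fails for every $y\in E$. Thus $E$ is null for $p'$, contradicting Lemma~\ref{marginals}.
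\end{proof}

\subsection{BC monads without a size hypothesis}

One consequence of the dichotomy holds for all BC monads, and for each algebra separately. It rests on a degeneracy property observed in~\cite[Section~5.3]{CFPS}.

\begin{prop}\label{quasi}
If $T$ is BC and $\barc{A}$ is a quasicategory, then it is the nerve of a category.
\end{prop}

\begin{proof}
If the edge $\{0,1\}$ of $z\in\B_{n+1}$ is degenerate, then it lies in $T(\eta A)$. By (Q3), $z$ lies in $T^{n+1}(\eta A)$, which is the image of $s_0$.

Spines have fillers, and we show by induction on $n\ge2$ that these are unique. Let $x,x'\in\B_n$ have the same spine. Then $d_ix=d_ix'$ for $i\ne1$, by assumption if $n=2$ and by the lower-dimensional cases otherwise. So replacing the face $d_1$ of $s_0x$ by $x'$, and omitting the face $d_2$, gives an inner horn. Its edge $\{0,1\}$ is degenerate, so any filler has the form $s_0y$. Hence $x=y=x'$.
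\end{proof}

The full dichotomy, on the other hand, can fail.

\begin{thm}\label{measurable}
If there is a measurable cardinal, then there is a BC monad whose bar constructions are not all quasicategories, but all fill $\partial\Delta^n$ for every $n\ge3$.
\end{thm}

\begin{proof}
Let $U$ be a normal measure on $\kappa$, and let $U_n$ be its $n$-fold Fubini power on $\kappa^n$. These ultrafilters are countably complete, and the projection $\pi_J$ to a set $J$ of coordinates sends $U_n$ to $U_{|J|}$. We use three classical facts.
\begin{itemize}
\item Every finite colouring of $[\kappa]^n$ is constant on $[H]^n$ for some $H\in U$ (Rowbottom; see~\cite[Chapter~10]{Jech}).
\item For every function $f$ on $[\omega]^n$ there are $J$ and an infinite subset of $\omega$ on whose increasing tuples $f(\alpha)=f(\beta)$ holds exactly when $\pi_J\alpha=\pi_J\beta$~\cite{ER}.
\item A self-map of a set which fixes an ultrafilter is the identity almost everywhere~\cite[Section~9]{CN}.
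\end{itemize}
Given $f:\kappa^n\to X$, colour each increasing $2n$-tuple by the pattern of equalities among the values of $f$ on its subtuples. The first two facts then show that $f=g\pi_J$ almost everywhere, for some $J$ and some $g$ which is \emph{reduced}, meaning injective on a set in $U_{|J|}$.

Let $TX$ be the set of ultrafilters on $X$ of the form $f_*U_n$ with $n\ge0$. A reduced representative is unique up to equality almost everywhere. Indeed, let $f_*U_n=f'_*U_{n'}$ with $f,f'$ reduced and $n\le n'$. Then $f=f'h$ almost everywhere for some $h$ with $h_*U_n=U_{n'}$. By the third fact, $\pi_{\{1,\dots,n\}}h$ is the identity almost everywhere. So this projection is injective on a set in $U_{n'}$, which forces $n=n'$ and $f=f'$ almost everywhere.

Given $f:\kappa^n\to X$, cut the coordinates into $k$ consecutive blocks, possibly empty. Pushing forward one block at a time, starting with the last, gives an element of $T^kX$. By countable completeness and induction on $k$, all elements arise in this way. Multiplication of ultrafilters erases a cut, so $T$ is a submonad of the ultrafilter monad. Deleting coordinates on which $f$ does not depend leaves the element unchanged, so we may take $f$ reduced. The cuts are then unique. To see this we may erase all but one of them. The resulting map from the first block to $TX$ is reduced, because almost all its values contain pairwise disjoint sets, and so the length of that block is determined. In summary:
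\begin{equation}\label{cuts}
\parbox{0.8\textwidth}{an element of $T^kX$ is an element of $TX$ together with $k-1$ weakly ordered cuts in the coordinates of its reduced representative.}
\end{equation}

A map $Th$ retains a subset of the coordinates and restricts the cuts to it. Every cut of a subset extends to the whole, so $\mu$ is weakly cartesian. Next consider a cospan $X\to Z\leftarrow Y$, and suppose that $f_*U_n\in TX$ and $g_*U_m\in TY$ have the same image in $TZ$. By uniqueness, the two composites to $Z$ are almost everywhere the same reduced function of certain subsets of their coordinates. Amalgamate the two ordered sets of coordinates along these subsets into one linear order of size $N$. Then $f$ and $g$ define a map $\kappa^N\to X\times Y$ which lands almost everywhere in $X\times_ZY$ and gives a common lift. Hence $T$ is BC.

The element $U\in T\kappa$ has two cuts, while $T^21=1$. So the naturality square of $\mu$ at $\kappa\to1$ is not a pullback. As $T$ is not unary, Lemma~\ref{structure} shows that the same holds at some structure map $e$. The corresponding bar construction has an inner $2$-horn with two fillers, and by Proposition~\ref{quasi} it is not a quasicategory.

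Finally, by~\eqref{cuts}, a simplex of any bar construction is its initial vertex together with an ordered sequence of cuts, one for each edge $\{0,j\}$. Let a boundary of dimension $n\ge3$ be given. Its triangles $\{0,j,j+1\}$ show that the cuts on its edges $\{0,j\}$ are correctly ordered, so they define an $n$-simplex. This simplex has the prescribed faces containing $0$. These contain all edges, and simplices are determined by their edges, so the remaining face is correct too.
\end{proof}

This monad is not cartesian, and $\partial\Delta^3$ is not directed acyclic. So the conclusion of Theorem~\ref{sharp} holds for all non-cartesian BC monads if $V=L$, and fails for one of them if there is a measurable cardinal.

\end{document}
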